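\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\uu}{$\uparrow\uparrow$}
\newcommand{\ud}{$\uparrow\downarrow$}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sound emission and energy loss in collisions of magnetic solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much energy two magnetic solitons lose when they collide in a miscible Bose mixture. For the full one-dimensional Gross-Pitaevskii equations, and a small ratio $\eps$ of the spin and density sound velocities, we prove that every collision emits two pulses of density sound. Their energy is proportional to $\eps^3$, with an explicit coefficient. The loss has no threshold in the magnetisation. At every pair of velocities it is larger for solitons of opposite magnetisation than for solitons of the same magnetisation. For sodium, the leading term is more than two orders of magnitude below the loss reported in experiment.
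\end{abstract}

\maketitle

Solitons of an integrable equation leave a collision with the velocities they had before it. Real media are at best nearly integrable, and a collision then turns some of the soliton energy into radiation~\cite{KM}. The amount of energy lost identifies the process that breaks integrability, and it limits how many collisions a soliton can survive.

Binary Bose-Einstein condensates offer a clean setting for this question. When the intra- and intercomponent interactions are close, a balanced mixture supports \textit{magnetic solitons} (MSs), which carry a population imbalance on an almost flat total density~\cite{Qu}. Two sodium experiments observed them and made them collide~\cite{Farolfi,Chai}. Farolfi \textit{et al.}~\cite{Farolfi} found that a collision of MSs with the same magnetisation (\uu) lowered their peak magnetisation from $0.86$ to $0.62$. They tentatively proposed that dissipation sets in above $0.5$, where the sum of two magnetisations would exceed unity. For opposite magnetisations (\ud) their data were inconclusive. Chai \textit{et al.}~\cite{Chai} saw \uu\ pairs cross undisturbed.

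The existing theory freezes the total density. The spin then obeys the integrable Landau-Lifshitz (LL) equation~\cite{Congy}, whose multisoliton solutions are known~\cite{Bogdan,BBI} and collide elastically. Recent work on magnetic multisolitons in the easy-axis case also uses the LL description~\cite{Brochier}. R\"ohrs \textit{et al.}~\cite{Rohrs} simulated collisions of bound MS pairs in the full equations and noted that perfect elasticity should not be expected. To our knowledge, neither the size of the loss nor its dependence on the solitons has been derived.

Here, we obtain both at leading order, with a proof of the error bound. The mechanism is that of aerodynamic sound~\cite{Lighthill}: a slow motion, in this case of the spin, produces a stress that drives fast density waves. Dutton and Clark~\cite{Dutton} identified spin-dependent sources of this kind in binary condensates. We derive the energy radiated by any smooth, localised spin motion and evaluate it for all two-soliton collisions. The proofs are in the Supplemental Materials.

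\textit{Model.}
We consider a uniform one-dimensional mixture at zero temperature, with total density $n$, atomic mass $m_a$, and intra- and intercomponent couplings $g$ and $g-\delta g$. The spin and density sound velocities are given by $c_s^2=n\,\delta g/2m_a$ and $c_d^2=n(2g-\delta g)/2m_a$. The small parameter is
\[
\eps=\frac{c_s}{c_d}=\sqrt{\frac{\delta g}{2g-\delta g}} .
\]
We measure length in units of $\xi_s=\hbar/2m_ac_s$, time in $\xi_s/c_s$, density in $n$ and energy in $n\hbar c_s/2$. The Gross-Pitaevskii (GP) equations for $\Psi=(\psi_+,\psi_-)^{\mathsf T}$ then read
\begin{equation}\label{gp}
i\Psi_t=-\Psi_{xx}+V\Psi,\quad
V=\frac{\rho-1}{2\eps^2}+\frac{\rho m_3}{2}\sigma_3 .
\end{equation}
Subscripts $x$ and $t$ denote derivatives, and $\bs$ is the vector of Pauli matrices. The density, flow velocity and unit spin vector are defined by $\rho=\Psi^\dagger\Psi$, $\rho u=2\im\Psi^\dagger\Psi_x$ and $\rho m=\Psi^\dagger\bs\Psi$. The component $m_3$ is the magnetisation. The conserved energy has density
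\begin{equation}\label{e}
e=\frac12\Big[\frac{\rho_x^2}{\rho}+\rho u^2+\rho|m_x|^2+\rho^2m_3^2+\frac{(\rho-1)^2}{\eps^2}\Big].
\end{equation}

Freezing $\rho=1$ and $u=0$ gives the easy-plane LL equation for a unit vector $M$,
\begin{equation}\label{ll}
M_t=M\times(M_{xx}-M_3\mathbf e_3),
\end{equation}
which conserves $E_0=\frac12\int(|M_x|^2+M_3^2)\,dx$. A MS of velocity $v\in(-1,1)$ has $M_3=\pm\beta\sech\beta(x-vt)$ and energy $2\beta$, where $\beta=\sqrt{1-v^2}$ is its peak magnetisation~\cite{Qu}.

\textit{Sound emission.}
To a solution of Eq.~\eqref{ll} we associate a stress and its integrated squared magnetisation,
\[
\Pi=|M_x|^2+\tfrac12M_3^2,\qquad A(t)=\int M_3^2\,dx .
\]
The stress creates a density dip $-\eps^2\Pi$ that follows the spin. Sound is emitted when the total stress $\int\Pi\,dx=2E_0-A/2$ changes in time.

We follow the system for $|t|\le T$. We call a field smooth if it is bounded and all its $x$-derivatives are square integrable. We assume that $M$ is smooth and localised, in the sense that for $j+k\le3$,
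\begin{equation}\label{loc}
|\partial_x^j\partial_t^kM_x|+|\partial_x^j\partial_t^kM_3|
\le\frac{K}{[1+(|x|-T)_+]^{5}} .
\end{equation}
At $t=-T$ the condensate should have the spin texture $M$, the accompanying dip, and negligible incoming sound:
\begin{multline}\label{init}
\|m-M\|_{H^1}+\|\rho_x\|+\|u\|\\
+\eps^{-1}\|\rho-1+\eps^2\Pi\|\le K\eps^2 .
\end{multline}
Here $\|\cdot\|$ is the $L^2$ norm in $x$, and $\|f\|_{H^1}^2=\|f\|^2+\|f_x\|^2$. We define the radiated energy as the energy far from the spin texture,
\[
E_{\rm rad}(t)=\int_{|x|>\eps^{-1/2}}e\,dx .
\]
Initially it is $O(\eps^4)$. By energy conservation, its increase is the energy lost by the central region.

\begin{theorem}
For each $K$ there are $C,\eps_0>0$ with the following property. Let $\eps\le\eps_0$ and $1\le T\le\ln(1/\eps)$. Let $M$ solve Eq.~\eqref{ll} and satisfy \eqref{loc}, and let $\Psi$ be a smooth solution of Eq.~\eqref{gp} that satisfies \eqref{init}. Set
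\begin{equation}\label{W}
W(x,t)=-\frac{\eps^2}{4}\dot A(t-\eps|x|)
\end{equation}
for $\eps|x|<t+T$, and $W=0$ elsewhere. Then, for $|t|\le T$,
\begin{multline}\label{fields}
\|m-M\|_{H^1}+\|\rho_x\|+\|u-W\sgn x\|\\
+\Big\|\frac{\rho-1}{\eps}+\eps\Pi-W\Big\|\le C\eps^2e^{CT},
\end{multline}
and
\begin{equation}\label{law}
\Big|E_{\rm rad}(t)-\frac{\eps^3}{8}\int_{-T}^t\dot A^2\,dt'\Big|\le C\eps^{7/2}e^{CT}.
\end{equation}
\end{theorem}

Two mirror-image pulses thus leave at the density sound velocity. Their relative density amplitude is $-\eps^3\dot A/4$, so their shape records the history of the spin motion. At fixed $T$, every other correction to the LL picture, including emitted spin waves, has squared norm $O(\eps^4)$.

\textit{Collisions.}
Take two MSs with velocities $v_j=\cos\alpha_j$, $v_1\ne v_2$, peak magnetisations $\beta_j=\sin\alpha_j>0$, and signs $s_j=\pm1$. Let $s=s_1s_2$, so that $s=+$ for \uu\ and $s=-$ for \ud. Define $\eta_j=\beta_j(x-v_jt)$ and $\kappa\in(0,1)$ by
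\[
\kappa^2=\frac{1-\cos(\alpha_1-\alpha_2)}{1-\cos(\alpha_1+\alpha_2)} .
\]
The two-soliton solution of Eq.~\eqref{ll} has energy $E_0=2(\beta_1+\beta_2)$ and magnetisation
\begin{gather}
M_3=\frac{2\kappa\,(s_1\beta_1\cosh\eta_2+s_2\beta_2\cosh\eta_1)}{\mathcal D_s},\label{M3}\\
\mathcal D_s=\cosh(\eta_1-\eta_2)+\kappa^2\cosh(\eta_1+\eta_2)+s(1-\kappa^2).\nonumber
\end{gather}
It satisfies \eqref{loc} with $K$ independent of $T$. Its acoustic source is
\begin{equation}\label{A}
A_s(t)=E_0+s\Lambda\int\frac{dx}{\mathcal D_s},
\end{equation}
with $\Lambda=2\beta_1\beta_2[1-\cos(\alpha_1-\alpha_2)]>0$.

\begin{theorem}
Fix $v_1\neq v_2$, the signs $s_j$, and a constant $K$ for which the two-soliton solution satisfies \eqref{loc}. There are $b,\nu>0$ such that, with $T=b\ln(1/\eps)$ and $\eps\to0$, every smooth GP solution satisfying \eqref{init} has
\begin{equation}\label{loss}
E_{\rm rad}(T)=\eps^3\mathcal F_s+O(\eps^{3+\nu}),\quad
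\mathcal F_s=\frac18\int_{-\infty}^{\infty}\!\dot A_s^2\,dt .
\end{equation}
For every such pair of velocities,
\begin{equation}\label{order}
0<\mathcal F_+<\mathcal F_-\le E_0^2/2 .
\end{equation}
\end{theorem}

The window grows without bound as $\eps\to0$, so it covers the whole collision. Every collision is inelastic, and the loss scales as $(\delta g/g)^{3/2}$. At leading order, the fraction of energy lost never exceeds $2\eps^3$.

For a head-on collision, $v_1=-v_2=v>0$, the source is elementary:
\begin{equation}\label{Ah}
A_s=4\beta\,[1+s\,h(\theta)],\qquad h(\theta)=\frac{2\theta}{\sinh2\theta}.
\end{equation}
Here $v\cosh\theta=\cosh\beta vt$ for \uu, and $v\sinh\theta=\sinh\beta vt$ for \ud. The fraction lost is $\eps^3\mathcal F_s/E_0=\eps^3\beta^2I_s(v)$, where
\begin{align}
I_+&=\int_{\sinh\theta>\beta/v}h'(\theta)^2\sqrt{v^2-\frac{\beta^2}{\sinh^2\theta}}\;d\theta,\label{Ip}\\
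I_-&=\int_0^\infty h'(\theta)^2\sqrt{v^2+\frac{\beta^2}{\cosh^2\theta}}\;d\theta .\label{Im}
\end{align}
These integrals satisfy
\begin{equation}\label{J}
I_+<vJ<I_-<J,\qquad J=\frac{\pi^2-6}{9}\approx0.43 .
\end{equation}
Both tend to $J$ for shallow solitons. As $v\to0$, however, $I_+$ vanishes while $I_-$ tends to a positive limit. This fits the known repulsion of \uu\ pairs and attraction of \ud\ pairs~\cite{Rohrs}: slow \uu\ solitons turn back early, while slow \ud\ solitons pass through each other.

The loss can be converted into a change of velocity by a kinematic argument, which is not part of the theorems. A MS has energy $2\sin\alpha$ and canonical momentum $2\alpha$, and the two pulses carry no net momentum at this order. If the outgoing objects are again MSs, the conservation laws give
\begin{equation}\label{dv}
\delta v_1=\frac{\eps^3\beta_1\mathcal F_s}{2(v_1-v_2)},\qquad
\delta v_2=-\frac{\eps^3\beta_2\mathcal F_s}{2(v_1-v_2)} .
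\end{equation}
The relative speed increases, as it did in Ref.~\cite{Farolfi}.

\textit{Comparison with experiment.}
Nothing singular happens at $\beta=0.5$. At the centre of a head-on \uu\ collision, Eq.~\eqref{M3} gives $M_3=2\beta v=\sin2\alpha$. It is the angles $\alpha$ that add, so the constraint $|M_3|\le1$ requires no dissipation.

The sodium scattering lengths, $54.54\,a_0$ and $50.78\,a_0$~\cite{Farolfi}, give $\eps\approx0.19$ and $\eps^3\approx6.7\times10^{-3}$. For $\beta=0.86$, Eq.~\eqref{J} bounds the leading-order fractional loss of a \uu\ pair by $1.1\times10^{-3}$. The reported change of magnetisation corresponds to a loss of $28\%$, about 250 times larger.

We have not evaluated the constant $C$, so this comparison is an estimate and not a rigorous bound at $\eps=0.19$. In particular, terms of order $\eps^4\approx1.3\times10^{-3}$ may compete with the leading one. The gap nevertheless points to effects outside Eq.~\eqref{gp} and condition \eqref{init}. Candidates are the transverse structure of the cloud, the trap, the thermal component, and waves left by the phase imprint.

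\textit{Conclusions.}
We have derived the leading inelasticity of MS collisions in the one-dimensional GP equations, for arbitrary velocities and both relative signs. The energy leaves as density sound, its amount is given by Eqs.~\eqref{A} and \eqref{loss}, and \ud\ collisions always radiate more than \uu\ collisions. Theorem~1 applies equally to many solitons and to bound pairs.

The predictions could be tested in a tight, flat waveguide, where the pulses outrun the solitons and can be imaged separately~\cite{Kim}. Our proof does not reach times beyond order $\ln(1/\eps)$, and it bounds the spin-wave emission without computing it. Both questions remain open here, as does the origin of the large measured loss.

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplemental Materials}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

The first three sections prove Theorem~1, and the last two prove Theorem~2 and the head-on formulas. In the first three, $C$ denotes constants that depend only on $K$. We write $\delta=\eps^2T^2$ and take $\eps_0$ so small that $\delta\le\eps$ and $T\le\eps^{-1/2}/2$.

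\section{Balance laws}

Smooth finite-energy data give a global smooth solution of Eq.~\eqref{gp} by the standard argument for a nonzero background~\cite{Gallo}. One solves for $\Psi-\Psi(-T)$ in $H^k$ by contraction, and continues the solution using the conserved energy $E$, which bounds $\sup|\Psi|$. Conditions \eqref{loc} and \eqref{init} give $E\le CT$. Hence
\[
\|\sqrt\rho-1\|_\infty^2\le2\|\rho-1\|\,\|\Psi_x\|\le2\eps E\le C\eps T .
\]
For small $\eps_0$ we therefore have $\frac12\le\rho\le2$ at all times, and $u$ and $m$ are well defined, including where one component vanishes. Their definitions imply
\begin{equation}\label{psix}
\Psi_x=\tfrac12\big(\rho_x/\rho+iu+m_x\cdot\bs\big)\Psi .
\end{equation}

Any nonvanishing solution of $i\Psi_t=-\Psi_{xx}+V\Psi$, with $V=V_s+V_3\sigma_3$ and real $V_s,V_3$, obeys
\begin{align}
\rho_t+(\rho u)_x&=0,\label{mass}\\
(\rho u)_t+(4|\Psi_x|^2-\rho_{xx})_x&=-2\Psi^\dagger V_x\Psi,\label{mom}\\
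(\rho m)_t+(\rho um-\rho\,m\times m_x)_x&=2V_3\,\mathbf e_3\times\rho m .\label{spin}
\end{align}
Let $\Gamma(x,t)$ be a differentiable $2\times2$ matrix and $\Phi=\Psi_x-\Gamma\Psi$. Applying $\partial_x-\Gamma$ to the equation for $\Psi$ gives
\begin{equation}\label{Phi}
i\Phi_t=-\Phi_{xx}+V\Phi-2\Gamma_x\Phi+\mathcal K[V,\Gamma]\Psi,\qquad
\mathcal K[V,\Gamma]=V_x+[V,\Gamma]-i\Gamma_t-\Gamma_{xx}-2\Gamma_x\Gamma .
\end{equation}

Now represent $M$ by a unit spinor $\chi$, with $\chi^\dagger\bs\chi=M$, and fix its phase along $x$ by $\chi^\dagger\chi_x=0$. By Eq.~\eqref{psix}, $\chi_x=\Gamma_0\chi$ with $\Gamma_0=\frac12M_x\cdot\bs$. The value of $M_t$ determines $\chi_t$ up to an imaginary multiple of $\chi$. Comparison with Eq.~\eqref{spin} then shows that the LL equation is equivalent to
\begin{equation}\label{chi}
i\chi_t=-\chi_{xx}+V_0\chi,\qquad V_0=\lambda+\tfrac12M_3\sigma_3,
\end{equation}
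for some real function $\lambda(x,t)$. Equation~\eqref{mom}, with $\rho=1$, $u=0$ and $4|\chi_x|^2=|M_x|^2$, yields
\begin{equation}\label{lam}
\lambda_x=-\tfrac12\Pi_x .
\end{equation}
Apply Eq.~\eqref{Phi} to $\chi$ and $\Gamma_0$, for which $\Phi=0$. It follows that $\mathcal K_0=\mathcal K[V_0,\Gamma_0]$ annihilates $\chi$. This matrix is bounded by $C$, because of \eqref{loc} and \eqref{lam}. Therefore
\begin{equation}\label{K0}
|\mathcal K_0\Psi|\le C|(1-\chi\chi^\dagger)\Psi|=\tfrac12C\sqrt\rho\,|m-M| .
\end{equation}

\section{The acoustic field}

Define
\begin{equation}\label{y}
y^\pm(x,t)=\pm\eps\int_{-T}^t\Pi_t\Big(x\mp\frac{t-t'}{\eps},t'\Big)dt',\qquad
U=\frac{y^++y^-}{2},\qquad r=-\eps^2\Pi+\frac{\eps(y^+-y^-)}{2}.
\end{equation}
Since $(\partial_t\pm\eps^{-1}\partial_x)y^\pm=\pm\eps\Pi_t$, these fields solve
\begin{equation}\label{ac}
r_t+U_x=0,\qquad U_t+\eps^{-2}r_x+\Pi_x=0,
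\end{equation}
with $U=0$ and $r=-\eps^2\Pi$ at $t=-T$.

By \eqref{loc}, $\Pi$ and its derivatives up to third order are bounded by $C\omega(x)$, where $\omega=[1+(|x|-T)_+]^{-10}$. Changing the integration variable in Eq.~\eqref{y} gives
\begin{equation}\label{y2}
y^\pm(x,t)=\pm\eps^2\int f\big(z,\,t\mp\eps x\pm\eps z\big)\,dz,\qquad
f(z,t')=\Pi_t(z,t')\,\mathbf 1_{[-T,t]}(t').
\end{equation}
Differentiating Eq.~\eqref{y} and integrating by parts in $t'$ gives
\[
y^\pm_x=\eps^2\Big[\Pi_t(x,t)-\Pi_t\Big(x\mp\frac{t+T}{\eps},-T\Big)
-\int_{-T}^t\Pi_{tt}\Big(x\mp\frac{t-t'}{\eps},t'\Big)dt'\Big].
\]
These formulas and Minkowski's inequality imply $\|y^\pm\|_\infty+\|y^\pm_x\|_\infty\le C\eps^2T$ and $\eps\|y^\pm\|+\|y^\pm_x\|_{H^1}\le C\delta$. Since $\|M_x\|_{H^1}\le C\sqrt T$, we obtain
\begin{equation}\label{acb}
\|U\|_\infty+\|U_x\|_\infty+\|U_x\|_{H^1}+\|UM_x\|+\|UM_{xx}\|+\|r\|_\infty+\|r\|_{H^1}\le C\delta .
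\end{equation}

To find the shape of the pulses, we remove the shift $\pm\eps z$ in Eq.~\eqref{y2}. The function $f(z,\cdot)$ is bounded by $C\omega(z)$ and has total variation at most $CT\omega(z)$. Consequently
\[
\int|f(z,t'\pm\eps z)-f(z,t')|^2\,dt'\le CT\eps|z|\,\omega(z)^2 .
\]
Using $dx=dt'/\eps$, we see that removing the shift changes $y^\pm$ in $L^2(dx)$ by at most
\[
C\eps^2\,\eps^{-1/2}\int(T\eps|z|)^{1/2}\omega(z)\,dz\le C\delta .
\]
Because $\int\Pi_t\,dz=-\dot A/2$, what remains is $\pm2W\mathbf 1_{\pm x>0}$. Thus
\begin{equation}\label{far}
\|U-W\sgn x\|+\|r/\eps+\eps\Pi-W\|\le C\delta .
\end{equation}

\section{Control of the remainder}

We use the modulated-energy method~\cite{Mod}, with a matrix in place of the usual velocity field. The Hermitian spin part of this matrix is chosen so that the terms of order $\eps^{-2}$ cancel. Set
\[
R=1+r,\qquad \Gamma=\Gamma_0+\tfrac i2U,\qquad \Phi=\Psi_x-\Gamma\Psi,
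\]
and
\begin{equation}\label{H}
H=\int\Big[2|\Phi|^2+\frac{(\rho-R)^2}{2\eps^2}+\frac\rho2|m-M|^2\Big]dx .
\end{equation}
Equation~\eqref{psix} and $M\cdot M_x=m\cdot m_x=0$ give
\begin{align}
2\im\Psi^\dagger\Phi&=\rho(u-U),\label{cur}\\
4|\Phi|^2&=\rho_x^2/\rho+\rho(u-U)^2+\rho|m_x-M_x|^2-2\rho_x\,(m-M)\cdot M_x .\label{norm}
\end{align}
Since $|M_x|\le K$, Young's inequality shows that $C^{-1}N^2\le H\le CN^2$, where
\[
N=\|m-M\|_{H^1}+\|\rho_x\|+\|u-U\|+\eps^{-1}\|\rho-R\| .
\]
In particular $H(-T)\le C\eps^4$. The function $B=\rho m_3-M_3=\rho(m_3-M_3)+(\rho-1)M_3$ satisfies
\begin{equation}\label{B}
\|B\|_{H^1}\le C(N+\delta).
\end{equation}
We now differentiate the three terms of $H$.

\textit{First term.}
We have $V=V_0-\lambda+(\rho-R+r)/2\eps^2+\frac12B\sigma_3$. Insert this and $\Gamma$ in $\mathcal K$, and use Eq.~\eqref{lam}:
\begin{align*}
\mathcal K[V,\Gamma]&=\frac{(\rho-R)_x}{2\eps^2}+\frac12\big(U_t+\eps^{-2}r_x+\Pi_x\big)+\mathcal R,\\
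\mathcal R&=\mathcal K_0+\tfrac12B_x\sigma_3+\tfrac12B[\sigma_3,\Gamma_0]
-\tfrac i2U_{xx}-iU_x\Gamma_0-iU\Gamma_{0x}+\tfrac12UU_x .
\end{align*}
The middle term of $\mathcal K$ vanishes by Eq.~\eqref{ac}. Equations~\eqref{K0}, \eqref{acb} and \eqref{B} give $\|\mathcal R\Psi\|\le C(N+\delta)$. The operator $-\partial_x^2+V$ is Hermitian, and $\im\Phi^\dagger\Gamma_x\Phi=\frac12U_x|\Phi|^2$. Equations~\eqref{Phi} and \eqref{cur} therefore yield
\begin{equation}\label{t1}
\frac{d}{dt}\int2|\Phi|^2=-\frac1{\eps^2}\int\rho(u-U)(\rho-R)_x-4\int U_x|\Phi|^2+4\im\int\Phi^\dagger\mathcal R\Psi .
\end{equation}
The last two integrals are bounded by $CN(N+\delta)$.

\textit{Second term.}
Equations~\eqref{mass} and \eqref{ac} give
\[
\frac{d}{dt}\int\frac{(\rho-R)^2}{2\eps^2}=\frac1{\eps^2}\int(\rho u-U)(\rho-R)_x .
\]
Adding the first integral of Eq.~\eqref{t1} cancels $\rho u$ and leaves
\[
\frac1{\eps^2}\int(\rho-1)U(\rho-R)_x
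=-\frac1{\eps^2}\int\Big[\tfrac12U_x(\rho-R)^2+(\rho-R)(rU)_x\Big].
\]
By Eq.~\eqref{acb}, this is at most $C\delta N^2+C\delta^2N/\eps\le CN(N+\delta)$.

\textit{Third term.}
The integrand equals $\rho-\rho m\cdot M$. Use Eqs.~\eqref{mass}, \eqref{spin} and \eqref{ll}, write $M\times M_{xx}=(M\times M_x)_x$, and integrate by parts. The result is
\[
\int\Big[-\rho u\,m\cdot M_x+\rho\,(m\times m_x)\cdot M_x+(\rho m)_x\cdot(M\times M_x)-\rho B\,m\cdot(M\times\mathbf e_3)\Big]dx .
\]
The vectors $M_x$, $M\times M_x$ and $M\times\mathbf e_3$ are orthogonal to $M$, so this equals
\[
\int(m-M)\cdot\Big[-\rho uM_x+\rho_x\,M\times M_x+\rho\,(m_x-M_x)\times M_x-\rho B\,M\times\mathbf e_3\Big]dx .
\]
By Eqs.~\eqref{acb} and \eqref{B}, it is also bounded by $CN(N+\delta)$.

Altogether, $\dot H\le C(H+\delta^2)$. Gronwall's lemma gives $N\le C\eps^2e^{CT}$, after enlarging $C$ to absorb the powers of $T$. Together with Eq.~\eqref{far}, this proves Eq.~\eqref{fields}.

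It remains to evaluate $E_{\rm rad}$. On $|x|>\eps^{-1/2}$, condition \eqref{loc} bounds the $L^2$ norms of $M_x$, $M_3$ and $\Pi$ by $C\eps^{9/4}$. Also $|\dot A|\le CT$, so $\|W\|_\infty\le C\eps^2T$ and $\|W\|\le C(\eps T)^{3/2}$. By Eq.~\eqref{fields}, in this region
\[
\sqrt\rho\,u=W\sgn x,\qquad (\rho-1)/\eps=W,\qquad \rho_x=m_x=m_3=0,
\]
each up to an $L^2$ error $C\eps^2e^{CT}$. Inserting these in Eq.~\eqref{e} gives
\[
E_{\rm rad}=\int_{|x|>\eps^{-1/2}}W^2\,dx+O(\eps^{7/2}e^{CT}).
\]
The region $|x|<\eps^{-1/2}$ contributes at most $C\eps^{7/2}T^2$ to $\int W^2dx$. Finally, Eq.~\eqref{W} gives $\int_{-\infty}^\infty W^2dx=\frac18\eps^3\int_{-T}^t\dot A^2dt'$. This proves Eq.~\eqref{law} and Theorem~1.

\section{The two-soliton solution}

This solution is known~\cite{Bogdan,BBI}. We verify it in our conventions, using Hirota's method as in Ref.~\cite{Bogdan}. Let
\[
E_j=\kappa^{-1}e^{\eta_j},\quad z_j=s_jE_je^{-i\alpha_j},\quad p=1-\kappa^2z_1z_2,\quad q=z_1+z_2,
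\]
\[
Z=\frac1{\sqrt2}\begin{pmatrix}p+iq\\p-iq\end{pmatrix},\qquad F=Z^\dagger Z=|p|^2+|q|^2,\qquad \chi=Z/\sqrt F .
\]
Write $\Sigma=\alpha_1+\alpha_2$ and $\Delta=\alpha_1-\alpha_2$. We use the identities
\begin{gather*}
(\beta_1\pm\beta_2)^2=(1\mp\cos\Sigma)(1\pm\cos\Delta),\qquad
\cos\Delta-\kappa^2\cos\Sigma=1-\kappa^2,\\
\beta_1v_1+\beta_2v_2=\sin\Sigma\cos\Delta,\qquad
\beta_1v_1-\beta_2v_2=\cos\Sigma\sin\Delta,\\
\kappa^2(\beta_1+\beta_2)\sin\Sigma=(\beta_1-\beta_2)\sin\Delta,\\
\Lambda=(1-\cos\Delta)(\cos\Delta-\cos\Sigma)=\kappa^2(\beta_1+\beta_2)^2-(\beta_1-\beta_2)^2 .
\end{gather*}
Hirota's derivative is $D_xa\cdot b=a_xb-ab_x$. On a pair of exponentials, $D_x^k$ multiplies by the $k$th power of the difference of their rates. With $\mathcal B=iD_t+D_x^2$, we claim that
\begin{equation}\label{hir}
D_x(p\cdot\bar p+q\cdot\bar q)=0,\qquad
\mathcal B\,p\cdot\bar p=\mathcal B\,q\cdot\bar q,\qquad
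\mathcal B\,q\cdot\bar p=i\im(q\bar p).
\end{equation}
In the first two equations only the terms proportional to $E_1E_2$ survive. The first reduces to the identity for $\kappa^2(\beta_1+\beta_2)\sin\Sigma$. Both sides of the second equal $2s\Lambda E_1E_2$. The third holds term by term: $\mathcal B$ multiplies $z_j\cdot1$ by $-i\beta_je^{i\alpha_j}$, and it multiplies $z_k\cdot\bar z_1\bar z_2$, $k\ne j$, by the conjugate factor.

The first equation in \eqref{hir} says that $\chi^\dagger\chi_x=0$. Since $FM_3=-2\im(q\bar p)$, the other two say that the matrix with entries $\mathcal BZ_a\cdot\bar Z_b$ equals $\frac12FM_3\sigma_3$ plus a multiple of the identity. Take its matrix element between $\chi$ and the orthogonal spinor $\chi_\perp$. This gives
\[
\chi_\perp^\dagger\big(i\chi_t+\chi_{xx}-\tfrac12M_3\sigma_3\chi\big)=0,
\]
which is Eq.~\eqref{chi}. Hence $M=\chi^\dagger\bs\chi$ solves the LL equation.

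Expanding $F$ and $\im(q\bar p)$, we find
\begin{align*}
F&=(s_1E_1+s_2E_2)^2+(1-s\kappa^2E_1E_2)^2=2E_1E_2\mathcal D_s,\\
FM_3&=2s_1\beta_1E_1(1+\kappa^2E_2^2)+2s_2\beta_2E_2(1+\kappa^2E_1^2).
\end{align*}
This is Eq.~\eqref{M3}. At fixed $\eta_1$ and $\eta_2\to\pm\infty$, the solution becomes a single MS with $M_3=s_1\beta_1\sech(\eta_1\pm\ln\kappa)$, and likewise for the other soliton. Thus $E_0=2(\beta_1+\beta_2)$.

The inequality $1+|\sinh\eta_1\sinh\eta_2|\le\cosh\eta_1\cosh\eta_2$ implies
\begin{equation}\label{Dlow}
\mathcal D_s\ge2\kappa^2\cosh\eta_1\cosh\eta_2 .
\end{equation}
So $M$ is a rational function of $\tanh\eta_j$ and $\sech\eta_j$ whose denominator stays away from zero. It follows that $M_3$ and every derivative of $M$ are $O(\sech\eta_1+\sech\eta_2)$. As $|v_j|<1$, condition \eqref{loc} holds with $K$ independent of $T$. The initial state $\Psi=\sqrt{1-\eps^2\Pi}\,\chi$ then satisfies \eqref{init}, possibly with a larger $K$, so the hypotheses of Theorem~2 can be met.

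To compute $A_s$, set $\tau=1-s\kappa^2E_1E_2+i(s_1E_1+s_2E_2)$. The formulas above state that $F=|\tau|^2$ and $M_3=2(\arg\tau)_x$. Therefore
\[
(\ln F)_{xx}-M_3^2=\frac{D_x^2\,\tau\cdot\bar\tau}{F}
=\frac{2sE_1E_2\,[(\beta_1-\beta_2)^2-\kappa^2(\beta_1+\beta_2)^2]}{F}=-\frac{s\Lambda}{\mathcal D_s}.
\]
Since $\int(\ln F)_{xx}\,dx=2(\beta_1+\beta_2)$, integration gives Eq.~\eqref{A}.

\section{The loss coefficients}

By Eq.~\eqref{Dlow} and $v_1\ne v_2$, both $A_s-E_0$ and $\dot A_s$ are $O(e^{-\gamma|t|})$ for some $\gamma>0$. Take $C\ge1$ in Theorem~1 and $b=1/(4C)$. The error in Eq.~\eqref{law} is then $O(\eps^{13/4})$, and extending the time integral to the whole line costs $O(\eps^{3+2\gamma b})$. This proves Eq.~\eqref{loss}, with $\nu=\min(\frac14,2\gamma b)$.

We next compare the two signs. The function $\mathcal D_0=\cosh(\eta_1-\eta_2)+\kappa^2\cosh(\eta_1+\eta_2)$ is convex in $(x,t)$ and even under $(x,t)\to(-x,-t)$. Its sublevel sets are thus convex and centrally symmetric. Let $\ell(w,t)$ be the length of the interval $\{x:\mathcal D_0(x,t)\le w\}$. As a function of $t$, it is even and concave on its support, so it is nonincreasing in $|t|$. Moreover,
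\begin{equation}\label{cake}
a_s(t):=\int\frac{dx}{\mathcal D_s}=\int_{1+\kappa^2}^\infty\frac{\ell(w,t)\,dw}{[w+s(1-\kappa^2)]^2}.
\end{equation}
The weight in this integral is larger for $s=-$. Hence, for $0\le t<t'$,
\[
0\le a_+(t)-a_+(t')\le a_-(t)-a_-(t'),
\]
and so $|\dot a_+|\le|\dot a_-|$ at all times. In addition, $\int_0^\infty|\dot a_s|\,dt=a_s(0)$ and $0<a_+(0)<a_-(0)$. Thus $\dot a_+$ is not identically zero, and $|\dot a_+|<|\dot a_-|$ on an open set. Since $\dot A_s=s\Lambda\dot a_s$, we obtain $0<\mathcal F_+<\mathcal F_-$.

For the upper bound, Eq.~\eqref{ll} gives $\dot A=-2\int M_{3x}(M\times M_x)_3\,dx$. The vectors $M_x$ and $M\times M_x$ are orthogonal and of equal length, so $M_{3x}^2+(M\times M_x)_3^2\le|M_x|^2$. It follows that $|\dot A|\le\int|M_x|^2dx\le2E_0$. The monotonicity just proved and $0\le A\le2E_0$ give $\int|\dot A|\,dt=2|A(0)-E_0|\le2E_0$. Therefore $\mathcal F_s\le\frac18(2E_0)^2$, which completes Eq.~\eqref{order} and Theorem~2.

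For a head-on collision, $\kappa=v$ and $\Lambda=4\beta^2v^2$. With $\theta$ defined below Eq.~\eqref{Ah}, both signs give
\[
\mathcal D_s=v^2(\cosh2\theta+\cosh2\beta x),\qquad \int\frac{dx}{\mathcal D_s}=\frac{h(\theta)}{\beta v^2},
\]
which proves Eq.~\eqref{Ah}. Differentiating the definition of $\theta$ gives
\[
|\dot\theta|=\beta\sqrt{v^2-\beta^2/\sinh^2\theta}\quad(s=+),\qquad
|\dot\theta|=\beta\sqrt{v^2+\beta^2/\cosh^2\theta}\quad(s=-).
\]
As $t$ runs from $0$ to $\infty$, $\theta$ increases to infinity. It starts from $\sinh\theta=\beta/v$ in the first case and from $0$ in the second. Hence $\mathcal F_s=4\beta^2\int h'^2|\dot\theta|\,d\theta=4\beta^3I_s$, with $I_s$ given by Eqs.~\eqref{Ip} and \eqref{Im}.

The square root in $I_+$ is less than $v$, while that in $I_-$ lies between $v$ and $1$. This gives the inequalities in \eqref{J} with $J=\int_0^\infty h'^2d\theta$. The Fourier transform of $y/\sinh y$ is $\frac{\pi^2}{2}\sech^2(\pi k/2)$, so Plancherel's theorem yields
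\[
J=\int_{-\infty}^\infty\Big(\frac{d}{dy}\frac{y}{\sinh y}\Big)^2dy
=\int_{-\infty}^\infty z^2\sech^4z\,dz=\frac{\pi^2-6}{9}.
\]

\end{document}
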